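# Smale diffeomorphisms of 3-manifolds are classified by their schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scheme of a diffeomorphism is a compact manifold of wandering orbits, together with a cohomology class and two transverse laminations. It is known to classify the orientation-preserving Morse–Smale diffeomorphisms of orientable 3-manifolds. We prove that it classifies all structurally stable diffeomorphisms of closed 3-manifolds whose basic sets are zero-dimensional or are one-dimensional attractors or repellers. These diffeomorphisms are $C^0$-dense and occur in every isotopy class. The result holds in every dimension $n\ge3$ when the basic sets other than sinks and sources have index $1$ or $n-1$. There is no restriction on heteroclinic intersections or on orientability.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. A diffeomorphism $f$ of $M$ is $C^1$ structurally stable if and only if it satisfies Axiom A and strong transversality [R1, R2, M2]. Such an $f$ is a *Smale diffeomorphism* if its non-wandering set $\Omega$ is zero-dimensional. It is *Morse–Smale* if $\Omega$ is finite.

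Let $\Omega_k$ be the union of the basic sets of index $k$, that is, those with $k$-dimensional unstable manifolds. Put
$$A=W^u(\Omega_0\cup\Omega_1),\qquad R=W^s(\Omega_{n-1}\cup\Omega_n),\qquad V=M\setminus(A\cup R).$$

**Definition.** The class $\mathcal C_n$ consists of the structurally stable diffeomorphisms of closed connected $n$-manifolds such that:

- **(C1)** every basic set has index $0$, $1$, $n-1$ or $n$;
- **(C2)** $A$ and $R$ have topological dimension at most $1$.

Condition (C1) is automatic when $n=3$. Given (C1), condition (C2) holds whenever each basic set is zero-dimensional or is a one-dimensional attractor or repeller; see (F3) below.

For $f\in\mathcal C_n$, the orbit space $\hat V=V/f$ is a closed connected manifold. The covering $V\to\hat V$, with generator $f$, defines an epimorphism $\eta:\pi_1(\hat V)\to\mathbb Z$. The codimension-one laminations
$$\Gamma^s=W^s(\Omega_1)\cap V,\qquad \Gamma^u=W^u(\Omega_{n-1})\cap V$$
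project to compact transverse laminations $\hat\Gamma^s,\hat\Gamma^u$. The *scheme* of $f$ is $(\hat V,\eta,\hat\Gamma^s,\hat\Gamma^u)$.

Objects attached to a second diffeomorphism $f'$ carry a prime. As in [BGLP], an *equivalence of schemes* is a homeomorphism $\hat\varphi:\hat V\to\hat V'$ with $\eta'\hat\varphi_*=\eta$ that maps $\hat\Gamma^s$ onto $\hat\Gamma'^s$ and $\hat\Gamma^u$ onto $\hat\Gamma'^u$, leaf onto leaf.

### Previous results

Bonatti, Grines, Laudenbach and Pochinka [BGLP] proved that the scheme is a complete conjugacy invariant for Morse–Smale diffeomorphisms of 3-manifolds without heteroclinic curves. Bonatti, Grines and Pochinka [BGP] proved this for all orientation-preserving Morse–Smale diffeomorphisms of orientable 3-manifolds. To my knowledge, theirs is the strongest previous result in dimension three.

For $n\ge4$, Grines, Gurevich, Medvedev, Pochinka and Malyshev classified, by schemes or graphs, classes of Morse–Smale diffeomorphisms satisfying (C1) and having no heteroclinic intersections [GGM, GGP, GGPM]. Medvedev and Zhuzhoma [MZ] give conjugacy criteria in all dimensions. These are of a different kind, since they start from a conjugacy given near an invariant set containing the saddles.

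When $\Omega$ is infinite, Bonatti and Langevin [BL] classified Smale diffeomorphisms of surfaces. In dimension at least three there are classifications of systems with codimension-one basic sets, surveyed in [GZP]. I know of no previous classification of Smale diffeomorphisms of 3-manifolds.

### New results

**Theorem A.** *Let $n\ge3$. Two diffeomorphisms in $\mathcal C_n$ are topologically conjugate if and only if their schemes are equivalent. Moreover, every equivalence of schemes is a uniform limit of equivalences induced by conjugacies.*

**Corollary B.** *The scheme is a complete conjugacy invariant for:*

1. *all Smale diffeomorphisms of closed connected 3-manifolds;*
2. *all Morse–Smale diffeomorphisms of closed connected $n$-manifolds, $n\ge3$, whose saddles have index $1$ or $n-1$, with arbitrary heteroclinic intersections.*

Each part contains the theorems of [BGLP] and [BGP]. Morse–Smale diffeomorphisms exist only in isotopy classes whose eigenvalues on homology are roots of unity. Smale diffeomorphisms are $C^0$-dense and exist in every isotopy class [Sm, S1, SS]. Thus part 1 classifies a $C^1$-open and $C^0$-dense set of diffeomorphisms of every closed 3-manifold. In particular, the scheme determines the horseshoes and their embedding, although it consists only of wandering orbits.

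Section 6 shows that the bound $1$ in (C2) cannot be raised to $2$. We do not treat intermediate indices in dimension $n\ge4$, or the question of which abstract schemes are realized.

### Method

An equivalence of schemes lifts to a conjugacy $V\to V'$, which in general does not extend to $R$. We insert a product collar along the finitely many boundary leaves of the unstable lamination. What remains of $R$ in the punctured basins of the sources is then a family of compact arcs, which we shrink to points. The resulting set is totally disconnected, so the conjugacy extends across it automatically.

Both operations move points along a line field that $f$ contracts uniformly. They therefore preserve the stable lamination and do not disturb continuity at $A$. This allows us to repeat the argument for $f^{-1}$.

Several ingredients have classical origins. The line field is a variant of the tubular families of Palis–Smale [PS] and the compatible subbundles of Robbin [R1]. The finiteness of boundary leaves follows Newhouse–Palis [NP]. Collar insertion is the usual proof of uniqueness of collars, and is also used in [BGLP, §5]. Shrinking arcs is a standard device from decomposition theory.

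## 2. Preliminaries

A *conjugacy* between invariant sets is a homeomorphism $h$ with $hf=f'h$. A conjugacy $M\to M'$ preserves stable and unstable manifolds and their dimensions, so it induces an equivalence of schemes. This is the "only if" part of Theorem A.

By structural stability we may therefore assume that $f,f'\in\mathcal C_n$ are $C^\infty$. Put
$$L^u=W^u(\Omega_{n-1}),\qquad H^u=L^u\cap R,\qquad B^u=W^u(\Omega_n)\setminus\Omega_n,$$
$$L^s=W^s(\Omega_1),\qquad H^s=L^s\cap A,\qquad B^s=W^s(\Omega_0)\setminus\Omega_0,$$
$$\Lambda=A\cup L^u=M\setminus W^u(\Omega_n).$$
Then $\Gamma^u=L^u\setminus H^u$, $\Gamma^s=L^s\setminus H^s$, and $V\setminus\Gamma^u=B^u\setminus R$. Some of these sets may be empty, in which case the corresponding steps below are vacuous.

We use the following standard facts. General references for the hyperbolic theory are [HPPS, S2].

**(F1) Filtrations.** For each $z\in M$, the set $W^s(z)$ of points forward asymptotic to $z$ is the stable manifold of a point of $\Omega$. It is a smooth injectively immersed Euclidean space. Vectors tangent to it tend to zero under forward iteration, and all other vectors at $z$ have unbounded forward orbit. The symmetric statements hold for $W^u(z)$.

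There are no cycles of basic sets, and transversality gives $W^u(\Omega_k)\cap W^s(\Omega_l)=\emptyset$ for $k<l$. By the filtration theorem, $W^u(\Omega_{\le k})$ and $W^s(\Omega_{>k})$ form a compact attractor–repeller pair. In particular, $(A,R)$ and $(\Lambda,\Omega_n)$ are such pairs.

On the complement of such a pair, $f$ acts freely, properly and cocompactly. If the points $z_i$ stay in a compact subset of this complement, then $f^{m_i}(z_i)$ tends to the attractor exactly when $m_i\to+\infty$.

**(F2) Laminations.** Let $H$ be $H^s$ or $H^u$. It is the intersection of an attractor and a repeller, so it is compact and locally maximal.

It is also hyperbolic. Indeed, $T_zM=T_zW^s(z)\oplus T_zW^u(z)$ on $H$, so no nonzero vector over $H$ has a bounded full orbit. Over a compact invariant set with this property, the forward-bounded vectors are uniformly exponentially contracted, and symmetrically for backward iteration [M1].

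Points of $W^u(H)$ close to $H$ have their whole backward orbit close to $H$, because $H$ is a repeller inside the attractor just mentioned. The stable manifold theorem and local product structure now show that $W^u(H)$ is a lamination with continuous tangent planes. Near $x\in H$ it is the union of the local unstable discs through $H\cap W^s_{\rm loc}(x)$. The same holds for $W^s(H)$. Note that
$$W^u(H^u)=L^u,\quad W^s(H^u)=R\setminus\Omega_n,\quad W^s(H^s)=L^s,\quad W^u(H^s)=A\setminus\Omega_0 .$$
In suitable topological charts, $L^u$ is $\mathbb R^{n-1}\times T$ with $T\subset\mathbb R$ closed.

A leaf meets a chart in countably many plaques. Hence a connected subset of a chart that is contained in countably many leaves lies in one plaque. In particular, a continuous map from a manifold into a leaf is continuous for the leaf topology.

**(F3) Dimension.** We use three results on separable metric spaces [HW, H].

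- A countable union of closed sets of dimension $\le k$ has dimension $\le k$.
- For a nonempty compact $K$, $\dim(K\times[0,1])=\dim K+1$.
- A closed set of dimension $\le d-2$ in a connected $d$-manifold has connected dense complement.

Near $x\in H^u$, the set $R$ is the product of $H^u\cap W^u_{\rm loc}(x)$ with an interval. So (C2) implies that **$H^u$ meets each leaf $\ell$ of $L^u$ in a closed zero-dimensional set**. The sets $\ell\setminus H^u$ are therefore connected, and they are the leaves of $\Gamma^u$.

We can also check the sufficient condition for (C2) given in Section 1. The stable set of a zero-dimensional basic set of index $n-1$ is a countable union of compact sets $K\times[0,1]$ with $\dim K=0$. A one-dimensional repeller has index $n-1$ and is its own stable set, while a one-dimensional attractor has index $1$. So $\dim R\le1$, and symmetrically $\dim A\le1$.

The following lemma is the familiar uniqueness of the end compactification.

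**Lemma 1.** *Let $d\ge2$ and let $K,K'\subset S^d$ be compact and zero-dimensional. Every homeomorphism $g:S^d\setminus K\to S^d\setminus K'$ extends to a homeomorphism of $S^d$.*

*Proof.* Let $z\in K$, and let $O_i$ be open balls shrinking to $z$. Each $O_i\setminus K$ is nonempty and connected. Thus $\bigcap_i\overline{g(O_i\setminus K)}$ is a nonempty continuum. It is contained in $K'$, so it is a point. Hence $g$ extends continuously. So does $g^{-1}$, and the two extensions are mutually inverse by density. ∎

## 3. A contracted line field

**Lemma 2.** *Let $H$ be $H^s$ or $H^u$. Let $O$ be an invariant open set that contains $W^u(H)\setminus H$ and misses $W^s(H)$.*

1. *The set $O\cup W^s(H)$ is open.*
2. *Let $\Pi$ be a continuous invariant plane field on $O$, complementary to the leaves of $W^u(H)\setminus H$. Extend it to $W^s(H)$ by the tangent spaces of the stable manifolds. Then the extension is continuous.*

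*The same statements hold for $f^{-1}$.*

*Proof.* Choose a small compact neighbourhood $Q$ of $H$ whose maximal invariant set is $H$. It carries a continuous field of closed stable cones, strictly invariant under $Df^{-1}$. If the forward orbit of $z$ stays in $Q$, then $T_zW^s(z)$ is the only plane of its dimension whose forward iterates all lie in the cones.

The set
$$K=\{z: f^{-m}(z)\in Q\text{ for all }m\ge0,\ \ f(z)\notin\operatorname{int}Q\}$$
is a compact subset of $W^u(H)\setminus H$.

Let $z_i\to z\in W^s(H)$, with $z_i\notin W^s(H)$. After iterating, we may assume that the forward orbit of $z$ lies in $\operatorname{int}Q$. Let $m_i+1$ be the first time at which the orbit of $z_i$ leaves $\operatorname{int}Q$. Then $m_i\to\infty$, and the points $f^{m_i}(z_i)$ accumulate only on $K$. So $z_i\in O$ for large $i$, which proves (1).

By transversality and compactness there is $k$ such that $Df^{-k}\Pi$ is interior to the cones for all starting points in $K$, and hence near $K$. So for large $i$, the plane $\Pi(f^mz_i)$ lies in the cone whenever $0\le m\le m_i-k$. Every limit of $\Pi(z_i)$ therefore equals $T_zW^s(z)$. Continuity along $W^s(H)$ itself is part of (F2). ∎

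**Proposition 3.** *There is an invariant open set $U$ with*
$$L^u\cup(R\setminus\Omega_n)\subset U\subset M\setminus(A\cup\Omega_n),$$
*and a continuous invariant line field $E$ on $U$, such that:*

1. *$E$ is transverse to $L^u$ and tangent to the stable manifolds in $R\setminus\Omega_n$;*
2. *$\|Df^m|_E\|\to0$ as $m\to+\infty$, uniformly on compact subsets of $U$;*
3. *$E$ is uniquely integrable, and each integral curve lies in a single stable manifold.*

*Proof.* **A hyperplane field.** The one-dimensional lamination $A\cap B^s=W^u(H^s)\setminus H^s$ has compact image in $B^s/f$. Near this image, choose a smooth hyperplane field transverse to it, and lift the field to $B^s$.

Lemma 2 extends it to a continuous invariant hyperplane field $\xi$ on an open set containing $L^s\cup(A\setminus\Omega_0)$. The field $\xi$ equals $TL^s$ on $L^s$ and is smooth off $L^s$. It need not be integrable.

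**The line field.** Work in $\hat V$ with a smooth metric. At points of $\hat\Gamma^u$ close enough to $\hat\Gamma^s$, strong transversality gives $\xi\ne T\hat\Gamma^u$. Choose a smooth function $\chi:\hat V\to[0,1]$, equal to $1$ near $\hat\Gamma^s$, whose support lies in an open set where $\xi$ is defined and this inequality holds.

The lines transverse to a given hyperplane form an affine space. A partition of unity therefore gives a continuous line field $E_0$ along $\hat\Gamma^u$ that is transverse to $\hat\Gamma^u$ and is contained in $\xi$ over $\operatorname{supp}\chi$. Approximate $E_0$ by a smooth line field $E_1$ defined near $\hat\Gamma^u$. Let $p$ be the orthogonal projection onto $\xi^\perp$, and put
$$E=(I-\chi p)E_1 .$$
The map $I-\chi p$ is the identity on $E_0$. So for a close enough approximation, $E$ is a line field on a neighbourhood of $\hat\Gamma^u$ and is transverse to $\hat\Gamma^u$. It is smooth off $\hat\Gamma^s$. Along each leaf of $\hat\Gamma^s$ it is tangent to the leaf and smooth.

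Lift $E$ to $V$ and extend it over $R\setminus\Omega_n$ by Lemma 2 for $H^u$. This gives $U$ and property (1).

The interior of $\{\chi=1\}$ lifts to an invariant open neighbourhood of $\Gamma^s$. By Lemma 2(1) for $f^{-1}$ and $H^s$, its union with $A\setminus\Omega_0$ is open. Hence
$$E\subset\xi\quad\text{at all points of $U$ close enough to }H^s. \tag{3.1}$$

**Contraction.** Let $\Sigma$ be the compact set of unit vectors based on $\Lambda$ that are limits of unit vectors in $E$. Each $v\in\Sigma$ is tangent to the stable manifold of its base point $z$:

- if $z$ is in the basin of a sink, this is trivial;
- if $z\in H^u$ or $z\in\Gamma^u\cap\Gamma^s$, then $v\in E(z)$;
- if $z\in H^s$, then $v\in\xi(z)$ by (3.1).

Thus $Df^mv\to0$ for every $v\in\Sigma$. By compactness there are $m_0$ and a neighbourhood $N$ of $\Lambda$ such that each $z\in U\cap N$ satisfies $\|Df^m|_{E(z)}\|<1/2$ for some $1\le m\le m_0$.

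Since $\Lambda$ is an attractor with basin $M\setminus\Omega_n$, we may take $N$ forward invariant. Every compact subset of $U$ has an iterate in $N$. Applying the estimate repeatedly proves (2).

**Integrability.** Integral curves exist by Peano's theorem. By (2), the forward iterates of a compact integral curve have length tending to zero. So the curve lies in one stable manifold. That manifold is a sink basin, a leaf of $L^s$, or a line in $R$. In each case $E$ restricts to a smooth tangent line field on an open subset of it. Uniqueness follows. ∎

We call the integral curves *$E$-curves*, or *$E$-arcs* if they are compact. By uniqueness, unit-speed motion along $E$ depends continuously on the initial point and direction. In particular, $E$ has flow boxes.

## 4. Free sides and their collars

From now on, write $L=L^u$, $H=H^u$ and $B=B^u$.

Each leaf of $L$ has two sides. A side is *free* if, in a lamination chart, other plaques do not accumulate on the given plaque from that side. This condition is locally constant along the leaf, so it does not depend on the point. Equivalently, a short $E$-arc leaving the leaf on that side meets $L$ only at its initial point.

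**Lemma 4.** *There are finitely many free sides. Each is a side of $W^u(q)$ for a periodic point $q\in H$, and the stable separatrix of $q$ on that side lies in $B$. Call it a* free separatrix.

*Every other component of $W^s(z)\setminus H$, for $z\in H$, is a bounded open arc, called a* gap. *The endpoints of a gap are non-periodic, and the gap leaves each of them on a free side.*

*Proof.* Fix a small $\varepsilon>0$. Let $\mathcal Y$ be the set of pairs consisting of a point $z\in H$ and a direction in $E(z)$, such that the stable arc of length $\varepsilon$ in that direction meets $H$ only at $z$.

Two sufficiently close elements of $\mathcal Y$ lie on the same local unstable plaque and point to the same side. Otherwise one of the two plaques would cross the arc issuing from the other, at a point of $L\cap R=H$. So $\mathcal Y$ is covered by finitely many compact plaques, each with a chosen side.

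Take a free side and a point of $H$ on its leaf. Backward iteration expands stable arcs, so all sufficiently negative iterates of this point and side belong to $\mathcal Y$. Hence the side is periodic and belongs to a fixed finite set.

If $f^k$ preserves $W^u(z)$, then $(f^{-km}z)_{m\ge0}$ is a Cauchy sequence. Its limit $q\in H$ is periodic, and $W^u(z)=W^u(q)$. The separatrix of $q$ on the free side has an initial segment missing $H$. By invariance the whole separatrix misses $H$, so it lies in $B$.

Finally, a component of $W^s(z)\setminus H$ with endpoint $a$ leaves $a$ on a free side of some $W^u(q)$. If $a$ is periodic, then $a=q$ and the component is the free separatrix. If the component is unbounded, then all iterates of $a$ give elements of $\mathcal Y$. The forward orbit of $a$ then stays in finitely many compact plaques, which again forces $a=q$. ∎

Let $X$ be the disjoint union of one copy of the leaf for each free side, with the leaf topology. The map $f$ acts on $X$, and the natural map $\iota:X\to L$ is equivariant. A point $x\in X$ specifies both the point $\iota(x)$ and a side. Let $X_0$ be the finite set of periodic points of $X$.

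The action on $X\setminus X_0$ is free, proper and cocompact. A partition of unity gives a continuous function $t$ there with $t\circ f=t+1$. Put $\rho=2^t$ on $X\setminus X_0$ and $\rho=0$ on $X_0$. Then $\rho$ is continuous and proper, and $\rho\circ f=2\rho$.

On $X\times[0,\infty)$ define
$$f(x,y)=(fx,y/2),\qquad \tau(x,y)=\rho(x)\,y .$$
The function $\tau$ is invariant. Put $C=\{\tau<3\}$ and $C^+=C\cap\{y>0\}$.

**Lemma 5.** *After multiplying $\rho$ by any sufficiently large constant, there is a continuous equivariant map $c:C\to U$ with the following properties.*

1. *$c(x,0)=\iota(x)$, and $c(x,\cdot)$ runs injectively along the $E$-curve leaving $\iota(x)$ on the side $x$. The map $c$ sends small neighbourhoods of $(x,0)$ homeomorphically onto one-sided neighbourhoods of $\iota(x)$.*
2. *$c|_{C^+}$ is an open embedding into $B$. It maps $X_0\times(0,\infty)$ onto the union of the free separatrices.*

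*Proof.* Use a metric for which $\|Df|_E\|<1$ on $\iota(X_0)$. Let $e(x,t)$ be the point at arc length $t$ along the $E$-curve leaving $\iota(x)$ on the side $x$.

Choose a neighbourhood $X_1$ of $X_0$ consisting of small closed discs, and a small $\delta>0$. Then $e$ embeds each component of $X_1\times[0,\delta]$ as a one-sided flow box. On this set,
$$f(e(x,t))=e(fx,a(x,t)).$$
Here $a$ is continuous and strictly increasing in $t$, and $0\le a(x,t)\le\lambda t$ for some $\lambda<1$.

Extend $a$ to $X\times[0,\delta]$ using a retraction $X\to X_1$, and set $F(x,t)=(fx,a(x,t))$. Define $k$ on $X\times[1/2,1]$ by mapping each vertical segment increasingly and affinely onto $\{x\}\times[a(f^{-1}x,\delta),\delta]$. Extend it by
$$k(fx,y/2)=F(k(x,y)),\qquad k(x,0)=(x,0).$$
This gives a homeomorphism $k:X\times[0,1]\to X\times[0,\delta]$ that preserves the first coordinate.

Multiply $\rho$ by a constant so large that $\{\rho\le6\}\subset X_1$. Every orbit in $C$ meets the box $\{\rho\le6\}\times[0,1]$ in an interval of times, and at one of these times $\rho<6$ and $y<1$. So $e\circ k$, restricted to the part of this box in $C$, extends uniquely to an equivariant map $c$ on $C$. This map is continuous and locally injective, and it satisfies (1). It maps $X_0\times(0,\infty)$ bijectively onto the union of the free separatrices.

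Increasing the constant restricts $c$, and shrinks $C^+/f$ towards its compact core $(X_0\times(0,\infty))/f$. So eventually $c(C^+)\subset B$. The induced map $C^+/f\to B/f$ is locally injective, and it is injective on the core. It is therefore injective on a neighbourhood of the core. Increasing the constant again and applying invariance of domain gives (2). ∎

## 5. Proof of Theorem A

Call a conjugacy $V\to V'$ *admissible* if it maps $\Gamma^s$ onto $\Gamma'^s$ and $\Gamma^u$ onto $\Gamma'^u$, leaf onto leaf. By covering theory and the last paragraph of (F2), the equivalences of schemes are exactly the maps induced by admissible conjugacies.

**Proposition 6.** *Let $(D,D')$ be either $(V,V')$ or $(M\setminus R,\,M'\setminus R')$. Let $\varphi:D\to D'$ be a conjugacy that restricts to an admissible conjugacy $V\to V'$. Then there is a conjugacy*
$$h:D\cup R\to D'\cup R'$$
*that also restricts to an admissible conjugacy $V\to V'$. The induced map $\hat h$ can be chosen arbitrarily uniformly close to $\hat\varphi$.*

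This implies Theorem A. Lift an equivalence of schemes and apply the proposition with $D=V$. The result is a conjugacy $M\setminus A\to M'\setminus A'$. Passing to $f^{-1}$ and $f'^{-1}$ exchanges the roles of $A$ and $R$. The second case of the proposition then gives a conjugacy $M\to M'$. Each of the two steps changes the induced map of $\hat V$ by as little as we wish.

We now prove the proposition. The construction is symmetric in $f$ and $f'$, so each continuity argument also applies to the inverse map.

### Step 1. Extension along unstable leaves

Let $\ell$ be a leaf of $L$. There is a leaf $\ell'$ of $L'$ such that $\varphi$ maps $\ell\setminus H$ onto $\ell'\setminus H'$. By (F2), this is a homeomorphism for the leaf topologies. By (F3) and Lemma 1, it extends to a homeomorphism of the $(n-1)$-spheres $\ell\cup\{\infty\}$ and $\ell'\cup\{\infty\}$.

We claim that $\infty$ is sent to $\infty$. Every local unstable disc $W^u_\varepsilon(z)$, $z\in H$, meets $V$. By continuity of these discs and compactness of $H$, one compact set $Q\subset V$ meets all of them. Fix $z\in\ell\cap H$ and choose
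$$z_m\in f^m\big(Q\cap W^u_\varepsilon(f^{-m}z)\big)\subset\ell .$$
As $m\to+\infty$, we have $z_m\to A$ and $\varphi(z_m)\to A'$. Since $A\cap L$ and $A'\cap L'$ are empty, both sequences tend to $\infty$ in their leaves. This proves the claim.

We obtain an equivariant bijection $\varphi_L:L\to L'$ that extends $\varphi|_{\Gamma^u}$. It is a homeomorphism on each leaf, and it maps $H$ onto $H'$.

Near points of $\Gamma^u$, the map $\varphi$ is a homeomorphism preserving the laminations. Since $\ell\setminus H$ is connected, it matches the free sides of $\ell$ with those of $\ell'$. We may therefore identify $X'$ with $X$ equivariantly, so that $\iota'=\varphi_L\iota$.

Use the same function $\rho$ for both diffeomorphisms, with a constant large enough for both. Lemma 5 gives maps $c:C\to M$ and $c':C\to M'$. By Proposition 3(3),
$$c(x,y)\in R\iff\iota(x)\in H\iff c'(x,y)\in R'. \tag{5.1}$$

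### Step 2. Inserting the collars

Put
$$Z=c(C^+\cap\{\tau\le1\}),\qquad G=(R\cap B)\setminus c(C^+\cap\{\tau<1\}).$$
Both sets are closed in $B$. Define an equivariant continuous map $\sigma:B\setminus R\to V$ by
$$\sigma(c(x,y))=c\big(x,\ \max\{0,\,2y-2/\rho(x)\}\big)\qquad\text{for }0<\tau(x,y)\le2,$$
and by the identity elsewhere. It projects $Z\setminus R$ into $\Gamma^u$. It maps $B\setminus(Z\cup R)$ homeomorphically onto $B\setminus R=V\setminus\Gamma^u$, and we write $\sigma^{-1}$ for the inverse of this restriction.

Define
$$h_1=\begin{cases}c'c^{-1}&\text{on }Z\setminus G,\\ \sigma'^{-1}\varphi\,\sigma&\text{on }B\setminus(Z\cup R).\end{cases}$$
By (5.1), this is an equivariant bijection $B\setminus G\to B'\setminus G'$. It maps $B\setminus R$ onto $B'\setminus R'$.

Continuity needs checking only at a point $z=c(x,1/\rho(x))$ with $\iota(x)\in\Gamma^u$, along a sequence $z_i\to z$ outside $Z$. In that case $\sigma(z_i)\to\iota(x)$ from the side $x$. So $\varphi\sigma(z_i)\to\iota'(x)$ from the corresponding side. By Lemma 5(1), $\varphi\sigma(z_i)=c'(x_i,y_i)$ with $(x_i,y_i)\to(x,0)$. Hence
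$$h_1(z_i)=c'\big(x_i,\ y_i/2+1/\rho(x_i)\big)\longrightarrow c'(x,1/\rho(x))=h_1(z).$$

Thus $h_1:B\setminus G\to B'\setminus G'$ is a conjugacy, and
$$\sigma'h_1=\varphi\sigma\quad\text{on }B\setminus R. \tag{5.2}$$

### Step 3. Shrinking the arcs of $G$

Let $P$ be the set of $x\in X\setminus X_0$ for which the $E$-curve $c(x,\cdot)$, continued beyond height $1/\rho(x)$, returns to $Z$ without leaving $B$.

The first return is at a point $c(\bar x,1/\rho(\bar x))$, reached by descending the vertical over $\bar x$. We have $\bar x\ne x$, because an integral curve cannot retrace itself in the opposite direction. Thus $x\mapsto\bar x$ is a fixed-point-free involution of $P$ that commutes with $f$.

The part of the curve between $c(x,2/\rho(x))$ and $c(\bar x,2/\rho(\bar x))$ is a compact arc in the open set $B\setminus Z$. Its ends lie in the chart $c(C^+)$, where $E$-curves are vertical. Continuous dependence on initial conditions therefore shows that $P$ is open. It also shows that $\bar x$ and the connecting arc depend continuously on $x$.

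Fix a Riemannian metric on $B$ lifted from $B/f$. Define $j:P\times\mathbb R\to B$ by
$$j(x,s)=c\Big(x,\frac1{|s|\rho(x)}\Big)\ \ (s\le-1),\qquad j(x,s)=c\Big(\bar x,\frac1{s\,\rho(\bar x)}\Big)\ \ (s\ge1),$$
and by the constant-speed parametrization of the connecting arc for $-1\le s\le1$. Then $j$ is continuous, and
$$j(fx,s)=f(j(x,s)),\qquad j(\bar x,-s)=j(x,s).$$

Each $j(x,\cdot)$ parametrizes injectively a maximal $E$-curve of $U\cap B$, since both of its ends converge to points of $L$. This curve determines the pair $\{x,\bar x\}$. So the second identity accounts for all coincidences of $j$. By invariance of domain, $j$ identifies the quotient of $P\times\mathbb R$ by $(x,s)\sim(\bar x,-s)$ with an open subset of $B$.

Let
$$P_0=\{x\in X\setminus X_0:\iota(x)\in H\}.$$
This set is zero-dimensional, and $P_0/f$ is compact. By Lemma 4, the vertical over each $x\in P_0$ begins a gap, and each gap begins and ends with such verticals. Hence $P_0\subset P$, the involution preserves $P_0$, and the gaps are the curves $j(\{x\}\times\mathbb R)$ with $x\in P_0$. The free separatrices lie in $c(\{\tau=0\})$. Therefore
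$$G=j(P_0\times[-1,1]).$$

Choose a continuous function $u:P\to[0,1]$ such that:

- $u$ is invariant under $f$ and under the involution;
- $u^{-1}(0)=P_0$;
- $u=1$ outside an invariant set $P_1\subset P$ with $P_1/f$ compact.

To obtain it, choose a function with the last two properties on $P/f$, and take the maximum of its values at $x$ and $\bar x$. The set $P_1/f$ can be taken arbitrarily close to $P_0/f$.

For $0\le v\le1$, let $k_v:\mathbb R\to\mathbb R$ be the odd function that is affine on $[0,1]$ and on $[1,2]$, with $k_v(1)=v$ and $k_v(s)=s$ for $s\ge2$. Define
$$\theta(j(x,s))=j\big(x,k_{u(x)}(s)\big),$$
and let $\theta$ be the identity on the rest of $B$. This map is well defined and equivariant. It is continuous, since it is the identity outside the closed set $j(P_1\times[-2,2])$.

The map $\theta$ collapses each arc of $G$ to a point. It restricts to a conjugacy
$$\theta:B\setminus G\to B\setminus G_0,\qquad G_0=j(P_0\times\{0\}).$$
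The set $G_0$ is closed in $B$ and zero-dimensional. Also, $\theta$ preserves $B\setminus R$ and is the identity on $c(C^+\cap\{\tau\le1/2\})$.

Construct $\theta'$ for $f'$ in the same way. No compatibility between $\theta$ and $\theta'$ is required.

### Step 4. Definition of $h$

Consider the conjugacy
$$\theta'h_1\theta^{-1}:B\setminus G_0\to B'\setminus G_0'.$$
The components of its domain are the sets $W^u(\alpha)\setminus(\{\alpha\}\cup G_0)$, for $\alpha\in\Omega_n$. Each is the complement of a compact zero-dimensional set in the sphere $W^u(\alpha)\cup\{\infty\}$.

By Lemma 1, the conjugacy extends to these spheres. The extension is equivariant. So it sends sources, which are the limits of backward orbits, to sources. Likewise it sends the points $\infty$, which are the limits of forward orbits, to points $\infty$. We obtain a conjugacy
$$h:M\setminus\Lambda\to M'\setminus\Lambda'. \tag{5.3}$$

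Set $h=\varphi$ on $D\cap\Lambda$ and $h=\varphi_L$ on $H$. Then $h:D\cup R\to D'\cup R'$ is an equivariant bijection, and $h(V)=V'$.

Put $\kappa=\sigma\theta^{-1}:B\setminus R\to V$. By (5.2),
$$\kappa'h=\varphi\kappa\quad\text{on }B\setminus R. \tag{5.4}$$

The maps $\sigma$ and $\theta^{-1}$ on $B\setminus R$ have the following property.

> (∗) There are a compact set $K_0\subset B$, a compact set $K_1\subset U$ and a number $l$ such that each point that is moved has the form $f^m(z_0)$, where $z_0\in K_0$ is joined to its image by an $E$-arc in $K_1$ of length at most $l$.

For $\sigma$, iterate until $1/2\le y\le1$. For $\theta^{-1}$, iterate until $x$ lies in a fixed compact subset of $P_1$.

By Proposition 3(2), the displacement of $f^m(z_0)$ tends to zero uniformly as $m\to+\infty$. By (F1), $f^m(z_0)\to\Lambda$ forces $m\to+\infty$. Together with Proposition 3(3), this gives
$$\kappa(z)\in W^s(z),\qquad d(z,\kappa(z))\to0\ \text{ as }z\to\Lambda. \tag{5.5}$$

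### Step 5. Continuity on $D\cap\Lambda$

Let $z_i\to z\in D\cap\Lambda$. The set $D$ is open, and $h=\varphi$ on $D\cap\Lambda$. So we may assume that $z_i\in B\setminus R$.

By (5.5), $\kappa(z_i)\to z$. By (5.4), $\kappa'h(z_i)\to\varphi(z)$. The homeomorphism (5.3) is proper, so $h(z_i)\to\Lambda'$. Now (5.5) for $f'$ gives $h(z_i)\to\varphi(z)=h(z)$.

Thus $h$ is continuous off $H$, and symmetrically $h^{-1}$ is continuous off $H'$.

### Step 6. Continuity on $H$

Fix a base point $o\in V$, and let $z\in H$. Let $\Delta'$ be an arbitrarily small closed box (a disc times an interval) around $h(z)$, inside a lamination chart of $L'$. We may assume that $\Delta'$ misses $A'$ and $h(o)$. We will find a neighbourhood of $z$ that is mapped into $\Delta'$.

Take a lamination chart around $z=(0,0)$ that misses $A$ and $o$, and in which $L=\mathbb R^{n-1}\times T$.

The set $H$ meets the plaque of $z$ in a closed zero-dimensional set. So $z$ has arbitrarily small compact neighbourhoods in this plaque whose boundaries are smooth and miss $H$. By the Jordan–Brouwer theorem, some boundary component encloses $z$. Let $Y_0\times\{0\}$ be the compact region it bounds. Then $\partial Y_0$ is connected. Since $h$ is continuous on the leaf, we may assume that
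$$h(Y_0\times\{0\})\subset\operatorname{int}\Delta'.$$
By Step 5, there is $b_0>0$ with
$$h(\partial Y_0\times[-b_0,b_0])\subset\operatorname{int}\Delta'.$$

*Claim. There is $b\in(0,b_0)$ with $h(Y_0\times\{b\})\subset\Delta'$.*

Suppose first that the upper side of the leaf is free. By construction, $hc=c'$ on $\{\tau<1/2\}$. By Lemma 5(1), $h$ is then continuous from above at each point of $Y_0\times\{0\}$. So every small $b$ works.

If the upper side is not free, choose $b\in T\cap(0,b_0)$. The map $h$ sends the leaf containing $Y_0\times\{b\}$ homeomorphically onto a leaf $\ell'\cong\mathbb R^{n-1}$. The connected set $h(\partial Y_0\times\{b\})$ lies in $\ell'\cap\Delta'$. By (F2), it lies in a single closed horizontal disc $d'$ of $\Delta'$.

The set $\ell'\setminus d'$ is connected and is not relatively compact in $\ell'$. It misses the frontier, in $\ell'$, of the compact set $h(Y_0\times\{b\})$. Hence it misses that compact set altogether. So $h(Y_0\times\{b\})\subset d'$, which proves the claim.

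The same argument works on the lower side. We obtain a compact neighbourhood $Y=Y_0\times[b_-,b_+]$ of $z$ with $h(\partial Y)\subset\Delta'$.

Now consider $(D'\cup R')\setminus(\Delta'\cup H')$. It is obtained from the connected manifold $M'\setminus\Delta'$ by removing a closed set of dimension at most $1\le n-2$, so it is connected. The map $h^{-1}$ is continuous on it. Its image under $h^{-1}$ is therefore connected, contains $o\notin Y$, and misses $\partial Y$. So this image misses $Y$, which means that $h(Y\setminus H)\subset\Delta'$.

Finally, $H$ is nowhere dense in each leaf, and $h$ is continuous along leaves. Hence $h(\operatorname{int}Y)\subset\Delta'$.

Thus $h$ is continuous. By symmetry, it is a conjugacy.

### Step 7. Admissibility and approximation

On $\Gamma^u$ we have $h=\varphi$. Let $\ell$ be a leaf of $\Gamma^s$, and let $z\in\ell\setminus\Gamma^u$. By (5.5), $\kappa(z)\in\ell$. By (5.4) and (5.5), the point $h(z)\in V'$ lies on the stable manifold of $\varphi\kappa(z)$. So $h(\ell)\subset\varphi(\ell)$, and equality follows by symmetry. Hence $h|_V$ is admissible.

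For the approximation, fix a compact set $Q\subset V$ that meets every orbit in $V$. Increasing the constant in Lemma 5 confines the points $z_0$ of (∗) for $\sigma$ to an arbitrarily small neighbourhood of $R$. It does not enlarge $K_0$, $K_1$ or $l$.

Suppose that $f^m(z_0)\in Q$. Since $Q$ is compact and misses $R$, the number $|m|$ must then be large. Also, $m$ is bounded below, because backward iterates of $K_0$ converge to $\Omega_n$. So $m$ is large and positive, and $\sigma$ moves the points of $Q$ by as little as we wish.

Once the collars are fixed, the same argument applies to $\theta^{-1}$, by taking $P_1/f$ close to $P_0/f$. It applies equally to $f'$. So the maps induced by $\kappa$ and $\kappa'$ move points of $\hat V$ and $\hat V'$ by arbitrarily little.

We have $h=\varphi$ on $\Gamma^u$, and (5.4) holds on $V\setminus\Gamma^u$. Since $\hat\varphi$ is uniformly continuous, $\hat h$ can be made arbitrarily close to $\hat\varphi$. This proves Proposition 6, and hence Theorem A. Corollary B follows by (F3). ∎

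## 6. The dimension bound is sharp

**Proposition 7.** *There are non-conjugate structurally stable diffeomorphisms $f_+$ and $f_-$ of closed 3-manifolds, with $\dim A_\pm=\dim R_\pm=2$, for which there is an admissible conjugacy $V_+\to V_-$.*

*Proof.* Let $S$ be a hyperbolic automorphism of $\mathbb T^2$. Let $g$ be the time-one map of $\dot t=\sin2\pi t$ on $\mathbb R$. The product $S\times g$ induces diffeomorphisms $f_\pm$ of
$$M_\pm=(\mathbb T^2\times\mathbb R)\big/\big((x,t)\sim(\pm x,t+1)\big).$$

The non-wandering set consists of two hyperbolic tori with dense periodic points. They are $A_\pm=\{t=1/2\}$, of index $1$, and $R_\pm=\{t=0\}$, of index $2$. Elsewhere, the stable and unstable manifolds are products of eigenlines of $S$ with $t$-intervals, so they are transverse. Thus $f_\pm$ are structurally stable.

For both signs,
$$V_\pm=\mathbb T^2\times\big((0,\tfrac12)\cup(\tfrac12,1)\big),$$
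with the same dynamics and the same two foliations. However, $H_1(M_+)=\mathbb Z^3$, whereas $H_1(M_-)=\mathbb Z\oplus(\mathbb Z/2)^2$. ∎
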